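\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsbsy,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SetsR}{\mathbb{R}}
\newcommand{\SetsC}{\mathbb{C}}
\newcommand{\SetsN}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\wt}{\widetilde}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{\textbf{Infinite-Dimensional Quantum Models in Smooth Toposes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which toposes of sheaves on germ-determined smooth loci can carry infinite-dimensional quantum mechanics. A state-space is taken to be a space of sequences of smooth complex numbers in which curves can be integrated. There are just two cases. If every ideal in the site is closed, as for the topos $\F$ of Moerdijk and Reyes, every self-adjoint operator on a separable Hilbert space occurs as a Hamiltonian. Otherwise, as for Dubuc's topos $\G$, exactly the operators with a basis of eigenvectors occur. The helium atom therefore has such a model in $\F$ and none in $\G$. In the closed case we classify the Hilbert space objects and prove versions of the theorems of Riesz, Stone and Gleason. We also answer a question of Fearns: square-summability does not make inner-products smooth, and we find the weakest condition that does.
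\end{abstract}

\section{Introduction}

A new language for physics is rarely put to the test by its finite examples. Matrices of a fixed size behave much alike over many number systems. The choice of numbers begins to matter when one asks for a wave packet, a continuous spectrum or an infinite sum.

Fearns \cite{Fearns} rebuilt finite-dimensional quantum mechanics over the smooth reals $\R$ of synthetic differential geometry (SDG). He modelled the spins of the two electrons in helium and recovered the usual predictions. He left Hilbert space objects undefined, and asked whether two square-summable sequences of smooth complex numbers must have a smooth inner-product \cite[\S 4.2]{Fearns}. He also expected that quantum mechanics would prefer some toposes to others. In this paper we settle these three matters, and in doing so give the two electrons their positions as well as their spins.

\subsection{Smooth Toposes}

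The standard models of SDG are toposes of sheaves on sites of loci $X=\ell(C^\infty(\SetsR^n)/I)$. We work with the class of \emph{smooth sites} specified in appendix \ref{app:sites}. Call such a site, or its topos, \emph{closed} if each of its ideals $I$ is closed in the Fr\'echet space $C^\infty(\SetsR^n)$. The topos $\F$ \cite{Models} and the Cahiers topos \cite{Dubuc79} are closed. Dubuc's topos $\G$ \cite{Dubuc81,Models} is not. Both $\F$ and $\G$ are put forward in \cite{Fearns} as models of the axioms used there.

We reason classically about sheaves, and call a statement \emph{valid} when it holds in the internal logic. An element of $V(X)$ is an element of $V$ \emph{at stage} $X$. Following \cite{Fearns}, we call the global elements \emph{given}. They form the set $\Gamma V$, and may be regarded as elements at any stage. The smooth complex numbers are $\C=\R[i]$, and we put
\[
A_X:=\C(X)=(C^\infty(\SetsR^n)/I)\otimes\SetsC .
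\]
The same letter $I$ denotes the complexified ideal. Sequences are indexed from $1$, and $\hbar=1$.

\subsection{Earlier Work on Infinite Dimensions}

The closest work is that of Kock and Reyes \cite{Kock86,KR87,KR06}, who embedded convenient vector spaces in the Cahiers topos and treated distributions and the heat equation there. Our sheaves $\wt E$ are their construction, applied to arbitrary closed ideals. For the Cahiers topos we claim no novelty for these sheaves or for the description of the linear maps between them. Our questions run in the other direction: which inner-product spaces does a topos contain, and when does it contain too few?

The completion of section \ref{sec:completion} uses Schwartz's way of obtaining a Hilbert space from a positive kernel \cite{Schwartz}. At stages that are manifolds it reduces to the known fact that a Hilbert-valued map with a smooth kernel is smooth \cite[Theorem 7.1]{Neeb}. The use of smooth vectors for unbounded generators is also classical \cite{Michor,Neeb}. The topos approaches of \cite{DI,HLS} are built on commutative subalgebras of an operator algebra, and do not concern the smooth reals.

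\subsection{Choosing a Universe}

A \emph{quantum system} will consist of an inner-product space $V\subseteq\C^{\SetsN}$ in which curves have unique antiderivatives, together with a hermitian operator whose Schr\"odinger equation can be solved. It \emph{realises} the classical operator obtained by completing $\Gamma V$ and closing the Hamiltonian. Precise definitions are in sections \ref{sec:spaces} and \ref{sec:ham}. Our main result is the following.

\begin{theorem}\label{th:MAIN}
Fix a smooth site, and let $T$ be a self-adjoint operator on a separable Hilbert space $H$.
\begin{enumerate}
\item[(i)] If the site is closed, $T$ is realised by a quantum system. Among the systems realising $T$ there is a largest, in which all the others embed.
\item[(ii)] If the site is not closed, $T$ is realised if and only if $H$ has an orthonormal basis of eigenvectors of $T$. Indeed, every given vector of every quantum system is then a finite sum of eigenvectors.
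\end{enumerate}
\end{theorem}

For closed sites we also show that the inner-product spaces obeying the Riesz representation theorem correspond exactly to the classical Hilbert spaces (theorem \ref{th:HILBERT}). The question on square-summable sequences is answered in section \ref{sec:sums}, and Gleason's theorem is proved in the internal logic in section \ref{sec:prob}.

\section{The Maths of Infinite-Dimensional State-Spaces}

\subsection{Vector Spaces and Inner-products}\label{sec:spaces}

\begin{definition}
A \emph{vector space} is a $\C$-module $V$ for which the canonical map $V\otimes_{\SetsR}W\to V^{\ell W}$ is an isomorphism for every Weil algebra $W$.
\end{definition}

This is the Kock-Lawvere axiom in its general form. For the dual numbers it is the definition used in \cite{Fearns}, and it gives each curve $c:\R\to V$ a derivative, with $c(t+d)=c(t)+d\,c'(t)$ for all $d$ in $\D=\{d\in\R\mid d^2=0\}$. Linear maps commute with derivatives, and bilinear maps obey the Leibniz rule. We shall often use the consequence
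\begin{equation}\label{eq:KL}
V(\ell W)=\Gamma V\otimes_{\SetsR}W .
\end{equation}

\begin{definition}
An \emph{inner-product space} is a vector space with a hermitian form $V\times V\to\C$, linear in the second variable, for which $x\neq0\Rightarrow\ip{x}{x}>0$ is valid. It is a \emph{Hilbert object} if it is also valid that every linear map $V\to\C$ equals $\ip{y}{\cdot}$ for a unique $y\in V$.
\end{definition}

The positivity condition is that of \cite{Fearns}, and it says exactly that $\Gamma V$ is a classical inner-product space. To see this, recall that every non-empty locus has a point. Hence $x\neq0$ holds at stage $X$ precisely when $x$ is non-zero at every point of $X$. The relation $\ip{x}{x}>0$ is also tested at points.

\begin{definition}
An inner-product space $V$ is a \emph{sequence space} if it comes with a linear monomorphism $V\to\C^{\SetsN}$, whose components we call \emph{coordinates}. A vector space $V$ \emph{has integrals} if it validates
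\[
(\forall c\in V^{\R})(\exists!\,b\in V^{\R})\big(b(0)=0\ \land\ b'=c\big).
\]
\end{definition}

No relation between the coordinates and the inner-product is assumed. For example, if $V$ has given vectors $e_k$ for which $(\forall k)(\ip{e_k}{x}=0)\Rightarrow x=0$ is valid, it is a sequence space. Having integrals is the integration axiom of SDG applied to vectors, and it permits continuous superpositions. Every Hilbert object has integrals: $b(t)$ is the vector representing $x\mapsto\int_0^t\ip{c(u)}{x}\,du$.

\subsection{Fr\'echet Spaces}

From here to the end of section \ref{sec:hilbert} the site is closed. We use the four facts (B1)--(B4) of appendix \ref{app:closed}, where the dual $A_X'$, the \emph{Weil points} of $X$ and the \emph{finite} functionals are defined.

Let $E$ be a Fr\'echet space. For smooth maps $f,g:\SetsR^n\to E$, write $f\sim g$ if $\lambda\circ(f-g)\in I$ for every continuous real-linear functional $\lambda$. Define
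\[
\wt E(X):=C^\infty(\SetsR^n,E)/\!\sim .
\]
Morphisms of loci are induced by smooth maps, so $\wt E$ is a subpresheaf of $\prod_\lambda\R$. In particular it does not depend on the presentation of $X$. We have $\wt{\SetsR}=\R$, $\wt{\SetsC}=\C$ and $\Gamma\wt E=E$. At a manifold $M$, $\wt E(M)=C^\infty(M,E)$.

For complex $E$, we have $f\sim0$ exactly when $\mu(f)=0$ for all $\mu\in A_X'$, by the Hahn-Banach theorem. So (B3) gives a bijection
\begin{equation}\label{eq:DUAL}
\wt E(X)\ \cong\ \{\text{continuous linear maps }A_X'\to E\},\qquad x\mapsto(\mu\mapsto\mu(x)).
\end{equation}

A map between Fr\'echet spaces is called smooth if it is continuous and its iterated directional derivatives exist and are jointly continuous.

\begin{proposition}\label{prop:FRECHET}
Each $\wt E$ is a sheaf. Composition makes $E\mapsto\wt E$ a functor on smooth maps, and this functor preserves finite products. For complex $E$, the sheaf $\wt E$ is a vector space with integrals, and continuous linear injections induce monomorphisms.
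\end{proposition}

\begin{proof}
Take a compatible family of sections, represented by smooth maps $f_i$ on open sets $U_i$ covering the points of $X$. Add to the cover the complement of that set of points, with the zero map, and let $\rho_i$ be a subordinate partition of unity. For each $\lambda$, the function $\lambda\circ\sum\rho_if_i$ is locally congruent modulo $I$ to $\lambda\circ f_j$ on $U_j$. So $\sum\rho_if_i$ glues the family. The gluing is unique because $\prod_\lambda\R$ is a sheaf.

Let $F:E\to E_1$ be smooth, let $f\sim g$, and put $h=f-g$. For a functional $\lambda$ on $E_1$, set
\[
k(s,u)=\int_0^1\lambda\big(dF(g(u)+\theta h(u))\,h(s)\big)\,d\theta .
\]
This is smooth. For fixed $u$ it is a continuous linear functional of $h(s)$, so $k(\cdot,u)\in I$. By (B2), $k$ vanishes on $X\times\SetsR^n$. Restricting along the diagonal $X\to X\times\SetsR^n$ shows that
\[
k(s,s)=\lambda F(f(s))-\lambda F(g(s))
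\]
belongs to $I$. Thus $F\circ f\sim F\circ g$, and $\wt F$ is well-defined. Composites and finite products are clearly preserved. In particular $\wt E$ is a $\C$-module when $E$ is complex.

The map $\wt E(X)\otimes W\to\wt E(X\times\ell W)$ is injective, since this holds after applying each $\lambda$. It is surjective, since a representative $f(s,w)$ is equivalent to a Taylor polynomial in $w$. A curve represented by $f(s,t)$ has the antiderivative $\int_0^tf(s,u)\,du$, and uniqueness again follows by applying each $\lambda$. The last assertion follows from (\ref{eq:DUAL}).
\end{proof}

In particular, a classical Hilbert space $H$ gives an inner-product space $\wt H$. By (\ref{eq:DUAL}), for any dense subspace $H_0\subseteq H$ and any $z\in\wt H(X)$,
\begin{equation}\label{eq:DENSE}
\ip{v}{z}=0\text{ for all }v\in H_0\quad\Longrightarrow\quad z=0 .
\end{equation}

The next observation applies to every vector space, however it was built.

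\begin{proposition}\label{prop:GIVEN}
Let $V$ be a vector space, and let $\Lambda:X\times V\to\C$ be linear in $V$. If $\Lambda(v)=0$ in $A_X$ for every given vector $v$, then $\Lambda=0$.
\end{proposition}

\begin{proof}
Take $Y\to X$ and $x\in V(Y)$. At a Weil point of $Y$, (\ref{eq:KL}) writes $x$ as a finite linear combination of given vectors, so $\Lambda(x)$ vanishes there. By (B1), $\Lambda(x)=0$.
\end{proof}

\subsection{Completion}\label{sec:completion}

Our inner-product spaces carry no topology, and their elements at a general stage need not be represented by functions of any kind. The inner-product nevertheless supplies both. The method is to pair an element with an independent copy of itself, at stage $X\times X$.

\begin{theorem}\label{th:COMPLETION}
Let $V$ be an inner-product space, and let $H$ be the classical completion of $\Gamma V$. There is a unique linear morphism $j:V\to\wt H$ that preserves inner-products and is the inclusion on given vectors. It is monic if $V$ is a sequence space or a Hilbert object.
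\end{theorem}

\begin{proof}
Fix $x\in V(X)$. Let $\mu=\sum_r\theta_r\circ w_r^*$ be a finite functional. By (\ref{eq:KL}) we may write $w_r^*x=\sum_ia_{ri}v_{ri}$, with $a_{ri}\in A_{\ell W_r}$ and $v_{ri}\in\Gamma V$. Put
\[
x_\mu:=\sum_{r,i}\theta_r(a_{ri})\,v_{ri}\in\Gamma V .
\]
Then $\ip{v}{x_\mu}=\mu(\ip{v}{x})$ for every given $v$. Hence $x_\mu$ is independent of the choices made, and is linear in $\mu$.

Let $K=\ip{\pi_1^*x}{\pi_2^*x}\in A_{X\times X}$, where $\pi_1,\pi_2$ are the projections. The restriction of $K$ along $w_r\times w_{r'}$ is $\sum_{i,i'}(\bar a_{ri}\otimes a_{r'i'})\ip{v_{ri}}{v_{r'i'}}$. Therefore, by (B4),
\begin{equation}\label{eq:BOUND}
\norm{x_\mu}^2=(\bar\mu\otimes\mu)(K)\leq q(\mu)^2
\end{equation}
for some continuous seminorm $q$ on $A_X'$. The finite functionals are dense by (B1), so $\mu\mapsto x_\mu$ extends to a continuous linear map $A_X'\to H$. By (\ref{eq:DUAL}) this is an element $jx\in\wt H(X)$. Since finite functionals separate $A_X$,
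\begin{equation}\label{eq:J}
\ip{v}{jx}=\ip{v}{x}\qquad\text{for all }v\in\Gamma V .
\end{equation}

By (\ref{eq:DENSE}), this equation determines $jx$. It follows that $j$ commutes with restrictions, is linear, fixes the given vectors, and is unique. For fixed $x$, the linear map $y\mapsto\ip{jx}{jy}-\ip{x}{y}$ vanishes on given vectors by (\ref{eq:J}). It is therefore zero by proposition \ref{prop:GIVEN}.

Now suppose $jx=0$. Then $\ip{x}{\cdot}=0$, so $x=0$ if $V$ is a Hilbert object. At stage $\ell W$ the map $j$ is the inclusion $\Gamma V\otimes W\to H\otimes W$, so $x$ vanishes at every Weil point. If $V$ is a sequence space, the coordinates of $x$ then vanish by (B1), and again $x=0$.
\end{proof}

\subsection{Hilbert Objects and Linear Maps}\label{sec:hilbert}

Let $H$ and $H_1$ be classical Hilbert spaces, and let $B(H,H_1)$ be the Banach space of bounded operators between them. The first part of the next proof is the special curve argument of convenient analysis \cite{KM}.

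\begin{proposition}\label{prop:CONT}
(i) A linear map $L:H\to A_X$ is continuous provided that $L\circ c$ is continuous at $0$ for every smooth curve $c$ in $H$ with $c(0)=0$.

(ii) For every separately continuous sesquilinear map $\beta:H_1\times H\to A_X$ there is a unique $L\in\wt{B(H,H_1)}(X)$ such that $\beta(v,h)=\ip{v}{Lh}$ for all given $v,h$.
\end{proposition}

\begin{proof}
(i) If $L$ is not continuous, there are a continuous seminorm $q$ and vectors $h_k$ with $\norm{h_k}\leq2^{-k}$ and $q(Lh_k)\geq1$. Take a smooth $\rho$ supported in $[-\frac18,\frac18]$ with $\rho(0)=1$. The series
\[
c(t)=\sum_k\rho\big(k^2(t-1/k)\big)\,h_k
\]
converges uniformly with all derivatives. Its terms have disjoint supports, so $c(0)=0$ and $c(1/k)=h_k$. This contradicts the hypothesis.

(ii) By uniform boundedness, $\beta$ maps the product of the unit balls into a bounded set $Z\subseteq A_X$. For $\mu\in A_X'$, the form $\mu\circ\beta$ therefore defines an operator of norm at most $\sup_Z|\mu|$. This gives a continuous linear map $A_X'\to B(H,H_1)$. Existence and uniqueness now follow from (\ref{eq:DUAL}).
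\end{proof}

\begin{theorem}\label{th:HILBERT}
(i) The object of all linear maps $\wt H\to\wt H_1$ is $\wt{B(H,H_1)}$.

(ii) An inner-product space is a Hilbert object if and only if it is isometrically isomorphic to $\wt H$ for some classical Hilbert space $H$.

Hence $\Gamma$ is an equivalence from Hilbert objects and linear morphisms to Hilbert spaces and bounded operators.
\end{theorem}

\begin{proof}
(i) Evaluation gives a morphism from $\wt{B(H,H_1)}$ to the object of linear maps. Let $\Lambda:X\times\wt H\to\wt H_1$ be a linear map at stage $X$, and put $\beta(v,h)=\ip{v}{\Lambda h}$ for given $v,h$.

A smooth curve $c$ in $H$ is an element of $\wt H(\SetsR)$. So $\ip{v}{\Lambda c}\in A_{X\times\SetsR}$ is represented by a smooth function $k(s,t)$. Then $\beta(v,c(t))$ is the class of $k(\cdot,t)$, which depends continuously on $t$. By proposition \ref{prop:CONT}(i), $\beta$ is continuous in $h$. It is continuous in $v$ because $\Lambda h$ has a smooth representative.

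Proposition \ref{prop:CONT}(ii) gives a unique $L$ with $\ip{v}{Lh}=\ip{v}{\Lambda h}$ for given $v,h$. Applying proposition \ref{prop:GIVEN} to $\ip{v}{(L-\Lambda)\,\cdot\,}$, and then (\ref{eq:DENSE}), we find $L=\Lambda$.

(ii) Take $H_1=\SetsC$ in (i). The classical Riesz map $H\to B(H,\SetsC)$ is a real-linear homeomorphism, so $\wt H$ is a Hilbert object.

Conversely, let $V$ be a Hilbert object, with its monomorphism $j:V\to\wt H$. For $z\in\wt H(X)$, the functional $\ip{z}{j\,\cdot\,}$ is represented by some $y\in V(X)$; local representatives glue because they are unique. Then $z-jy$ is orthogonal to $\Gamma V$, and $z=jy$ by (\ref{eq:DENSE}). So $j$ is an isomorphism.
\end{proof}

No separability is needed here. Note also the internal consequence of (i): it is valid that every linear map between Hilbert objects has an adjoint.

\subsection{Infinite Summation}\label{sec:sums}

Let $\phi(x)$ be the formula saying that $\sum_k\bar x_kx_k$ converges to an element of $\R$. Fearns asked whether $\phi(x)$ and $\phi(y)$ force $\sum_k\bar x_ky_k$ to converge to an element of $\C$. Convergence has several possible meanings in a smooth topos, but the answer does not depend on the choice. Take ``$\sum a_k$ converges to $s$'' to be any subobject of $\C^{\SetsN}\times\C$ whose given elements are the classically convergent series with their sums.

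\begin{proposition}\label{prop:PHI}
On no smooth site is it valid that $\phi(x)\land\phi(y)$ implies the convergence of $\sum\bar x_ky_k$ to an element of $\C$.
\end{proposition}

\begin{proof}
At stage $\SetsR$, take $x_k(t)=2^{-k}$ and $y_k(t)=2^{-k}\exp(i8^kt)$. Both $\sum\bar x_kx_k$ and $\sum\bar y_ky_k$ are the given series $\sum4^{-k}$, so $\phi(x)$ and $\phi(y)$ hold. If the implication were valid, evaluation at points would show that the Weierstrass function $\sum4^{-k}\exp(i8^kt)$ is locally, and hence globally, smooth. But its Fourier coefficient at $m=8^k$ is $m^{-2/3}$, whereas those of a periodic $C^1$ function are $O(1/m)$.
\end{proof}

On a closed site there is exactly one best repair. Call a subobject $S\subseteq\C^{\SetsN}$ \emph{summable} if $\sum\bar x_ky_k$ converges in the Fr\'echet space $A_X$ for all stages $X$ and all $x,y\in S(X)$. We do not require $S$ to be closed under addition.

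\begin{theorem}\label{th:LTWO}
Let the site be closed.
\begin{enumerate}
\item[(i)] $\wt{\ell^2}$ is the largest summable subobject of $\C^{\SetsN}$, and its inner-product is $\sum\bar x_ky_k$.
\item[(ii)] A sequence $x$ at stage $X$ lies in $\wt{\ell^2}$ if and only if $\sum\bar x_kc_k$ converges in $A_X$ for every given $c\in\ell^2$.
\item[(iii)] Let $V\subseteq\C^{\SetsN}$ be any sequence space whose given vectors lie in $\ell^2$ and have their usual inner-products. Then $V$ is contained in $\wt{\ell^2}$ and carries its inner-product.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By proposition \ref{prop:FRECHET}, $\wt{\ell^2}$ is a subobject of $\C^{\SetsN}$. The projections $P_m$ onto the first $m$ coordinates tend to the identity uniformly on compact subsets of $\ell^2$. Hence $P_mf\to f$ in $C^\infty(\SetsR^n,\ell^2)$ for every smooth $f$, and the series converges to the inner-product.

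Let $S$ be summable and $x\in S(X)$. Then $K=\sum_k\pi_1^*\bar x_k\,\pi_2^*x_k$ converges in $A_{X\times X}$. By (B4),
\[
\sum_k|\mu(x_k)|^2=(\bar\mu\otimes\mu)(K)\leq q(\mu)^2\qquad(\mu\in A_X').
\]
So $\mu\mapsto(\mu(x_k))_k$ is continuous into $\ell^2$. By (\ref{eq:DUAL}) it defines an element of $\wt{\ell^2}(X)$, whose coordinates are the $x_k$.

(ii) Necessity follows from (i). Conversely, the map $c\mapsto\sum\bar x_kc_k$ is continuous by the Banach-Steinhaus theorem. By proposition \ref{prop:CONT}(ii) with $H_1=\SetsC$, it equals $\ip{y}{c}$ for some $y\in\wt{\ell^2}(X)$. Taking $c$ to be a basis vector gives $y_k=x_k$.

(iii) Theorem \ref{th:COMPLETION} gives an isometry $j:V\to\wt{\ell^2}$. The linear maps $x\mapsto(jx)_k$ and $x\mapsto x_k$ agree on given vectors, so they agree by proposition \ref{prop:GIVEN}.
\end{proof}

Part (iii) assumes nothing about convergence at general stages. Thus no other method of summation could produce a larger state-space.

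\subsection{Ideals that are Not Closed}

Now suppose the site contains a locus $X=\ell(C^\infty(\SetsR^n)/I)$ with $I$ not closed. Fix $f\in\overline I\setminus I$.

\begin{proposition}\label{prop:SERIES}
For any positive numbers $M_k$ there are $g_k\in I$ such that $f=\sum g_k$ in $C^\infty(\SetsR^n)$ and the sequence $M_kg_k$ is bounded in $C^\infty(\SetsR^n)$.
\end{proposition}

\begin{proof}
Let $p_1\leq p_2\leq\cdots$ be seminorms defining the topology. Put $f_0=0$, and choose $f_k\in I$ with
\[
p_{k+1}(f-f_k)\leq\min(1/k,\,1/M_k,\,1/M_{k+1}).
\]
The differences $g_k=f_k-f_{k-1}$ sum to $f$, and $p_k(M_kg_k)\leq2$ for $k\geq2$.
\end{proof}

This already shows that even exponential decay cannot repair $\phi$ on such a site. Take $M_k=4^k$, $x_k=2^kg_k$ and $y_k=2^{-k}$. Suppose a sequence space with the usual inner-product on given vectors contained $x$ and $y$ at stage $\SetsR^n$. Evaluation at points would give $\ip{y}{x}=f$. But $x$ restricts to zero on $X$, and $f$ does not.

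One might hope to avoid these vectors by choosing the coordinates and the inner-product differently. If the space has integrals, the cost of avoiding them is the following.

\begin{theorem}\label{th:CURVES}
Let the site be non-closed, and let $V$ be a sequence space with integrals. For every given curve $c:\R\to V$, the given vectors $c(t)$, $0\leq t\leq1$, span a finite-dimensional space.
\end{theorem}

\begin{proof}
For a smooth complex function $a(s,t)$ on $\SetsR^m\times\SetsR$, let $J(a)\in V(\SetsR^m)$ be the value at $t=1$ of the antiderivative of $a(s,t)c(t)$. Any linear morphism $\lambda:V\to\C$ commutes with derivatives. Hence
\begin{equation}\label{eq:INT}
\lambda(J(a))(s)=\int_0^1a(s,t)\,\lambda(c(t))\,dt ,
\end{equation}
which is an ordinary integral of smooth functions. Taking $m=0$, let
\[
N=\{J(a)\mid a\in C^\infty(\SetsR,\SetsC)\}\subseteq\Gamma V .
\]

Suppose $N$ is infinite-dimensional. We can then choose orthonormal vectors $u_k=J(a_k)$ such that the first $k$ coordinates of $u_k$ vanish, since each choice is subject to only finitely many linear conditions. Choose $\epsilon_k>0$ such that $\sum\epsilon_ka_k$ converges absolutely in $C^\infty(\SetsR,\SetsC)$. Apply proposition \ref{prop:SERIES} with $M_k=\epsilon_k^{-2}$. The series
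\[
b(s,t)=\sum_k\big(\epsilon_k^{-2}g_k(s)\big)\big(\epsilon_ka_k(t)\big)
\]
then converges in $C^\infty(\SetsR^{n+1},\SetsC)$. Put
\[
x=J(b)\in V(\SetsR^n),\qquad y=J\Big(\sum_k\epsilon_ka_k\Big)\in\Gamma V .
\]
By (\ref{eq:INT}), every linear morphism $\lambda$ satisfies
\[
\lambda(x)=\sum_k\epsilon_k^{-1}\lambda(u_k)\,g_k,\qquad\lambda(y)=\sum_k\epsilon_k\lambda(u_k).
\]

The second formula, with $\lambda=\ip{u_k}{\cdot}$, gives $\ip{u_k}{y}=\epsilon_k$. The first, with $\lambda=\ip{y}{\cdot}$, then gives
\[
\ip{y}{x}=\sum_kg_k=f .
\]
The first formula also shows that the $r$th coordinate of $x$ is a linear combination of $g_1,\ldots,g_{r-1}$, and so lies in $I$. Thus $x$ restricts to zero on $X$. So does $\ip{y}{x}$, which means that $f\in I$. This is a contradiction.

Hence $N$ is finite-dimensional. For $t_0\in[0,1]$, let $v$ be the component of $c(t_0)$ orthogonal to $N$. By (\ref{eq:INT}), $\int_0^1a(t)\ip{v}{c(t)}\,dt=0$ for every $a$, so $\ip{v}{c(t)}$ vanishes on $[0,1]$. At $t_0$ this gives $\norm v^2=0$. Therefore $c(t_0)\in N$.
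\end{proof}

\section{Physical Systems}

\subsection{Hamiltonians}\label{sec:ham}

\begin{definition}
A \emph{quantum system} is a sequence space $V$ with integrals, together with a linear morphism $\hat H:V\to V$, such that $\ip{\hat Hx}{y}=\ip{x}{\hat Hy}$ and
\[
(\forall x\in V)(\exists\psi\in V^{\R})\big(\psi(0)=x\ \land\ i\psi'=\hat H\psi\big)
\]
are valid.
\end{definition}

The spin system of \cite{Fearns} is an example, with $V=\C^4$. The definition mentions neither limits nor domains of operators. Self-adjointness follows from it on any smooth site.

\begin{proposition}\label{prop:SELFADJOINT}
Let $(V,\hat H)$ be a quantum system, and let $H$ be the completion of $\Gamma V$. Then $\hat H$ is essentially self-adjoint on $\Gamma V$. If $T$ is its closure, every given solution satisfies $\psi(t)=e^{-itT}\psi(0)$ for $t\in\SetsR$.
\end{proposition}

\begin{proof}
Every cover of the one-point locus contains the whole point, so each given $v$ is the initial value of a given solution $\psi$. By the Leibniz rule, the inner-product of two solutions is constant. Hence $U_tv:=\psi(t)$ is well-defined, linear and isometric on $\Gamma V$. Translates of solutions are solutions, so $U_sU_t=U_{s+t}$.

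The curve $r(t)=\psi(t)-v+it\hat Hv$ has $r(0)=r'(0)=0$. By the Leibniz rule, the smooth function $\ip{r}{r}$ vanishes at $0$ together with its first three derivatives. So $\norm{r(t)}=O(t^2)$. It follows that $U_t$ extends to a strongly continuous unitary group on $H$, which is differentiable on $\Gamma V$ with derivative $-i\hat H$ at $0$.

Nelson's criterion \cite[Theorem VIII.10]{RS} states that a dense invariant subspace on which such a group is strongly differentiable is a core for its generator. This gives the result.
\end{proof}

We say that the system \emph{realises} $T$, and any operator unitarily equivalent to $T$.

\begin{proof}[Proof of theorem \ref{th:MAIN}]
(i) Let $H^\infty=\bigcap_m\mathrm{dom}\,T^m$, with the seminorms $\norm{T^mv}$ for $m\geq0$. This is a Fr\'echet space and a core for $T$. The map $(t,v)\mapsto e^{-itT}v$ is smooth from $\SetsR\times H^\infty$ to $H^\infty$ \cite[Theorem 4.4]{Neeb}.

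By proposition \ref{prop:FRECHET}, $\wt{H^\infty}$ is an inner-product space with integrals, and $\wt T$ is a hermitian morphism of it. An orthonormal basis of $H$ makes it a sequence space. If an initial vector is represented by $f(s)$, then $e^{-itT}f(s)$ represents a solution. So $(\wt{H^\infty},\wt T)$ is a quantum system realising $T$.

Let $(V,\hat H)$ also realise $T$, and take $x\in V(X)$. For finite $\mu$, the construction of $x_\mu$ gives
\[
T^mx_\mu=(\hat H^mx)_\mu .
\]
By (\ref{eq:BOUND}) applied to each $\hat H^mx$, the map $\mu\mapsto x_\mu$ is continuous into $H^\infty$. It therefore extends to a continuous map $A_X'\to H^\infty$. So the monomorphism $j$ of theorem \ref{th:COMPLETION} factors through $\wt{H^\infty}\subseteq\wt H$. The case $m=1$ shows that $j\hat H=\wt Tj$.

(ii) Let $\psi$ be a given solution in any quantum system, and let $T$ be the closure of its Hamiltonian. By theorem \ref{th:CURVES}, the vectors $\psi(t)$, $0\leq t\leq1$, span a finite-dimensional space $N\subseteq\Gamma V$. This space contains the limits of their difference quotients, which are the vectors $-iT\psi(t)$. Hence $T$ maps $N$ to itself, and $\psi(0)$ is a finite sum of eigenvectors. As $\Gamma V$ is dense, $H$ has an orthonormal basis of eigenvectors.

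Conversely, suppose there is such a basis, with eigenvalues $E_k$. If $\dim H=r<\infty$, take $V=\C^r$. Otherwise let $V\subseteq\C^{\SetsN}$ be the sheaf of sequences that locally have only finitely many non-zero terms. Give it the inner-product $\sum\bar x_ky_k$, and put $(\hat Hx)_k=E_kx_k$.

The Kock-Lawvere axiom holds termwise, because the open covers of $X\times\ell W$ come from $X$. For a curve $c\in V(X\times\SetsR)$ and $a>0$, compactness gives each point of $X$ a neighbourhood $Y$ such that all but finitely many $c_k$ vanish on $Y\times(-a,a)$. Their antiderivatives vanish there too, so $V$ has integrals. The solutions are $\psi_k(t)=e^{-itE_k}x_k$. This system realises $T$.
\end{proof}

On a closed site the solutions are unique at every stage. Indeed $e^{-itT}$ acts on $\wt{H^\infty}$ for all $t\in\R$, and $e^{itT}j\psi(t)$ has derivative zero whenever $\psi$ is a solution.

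\subsection{Symmetries and Driven Systems}

In this section the site is closed. Stone's correspondence extends from time translations to any finite-dimensional Lie group $G$, assumed second countable. For a strongly continuous unitary representation $\pi$ on $H$, let $H^\infty$ be the Fr\'echet space of vectors with smooth orbit maps. Its seminorms are the norms of the derivatives of the orbit map at the identity.

\begin{proposition}\label{prop:GROUPS}
Every such $\pi$ induces an action of $G$ on $\wt{H^\infty}$ by linear isometries. Conversely, let $U:G\times V\to V$ be an action by linear isometries on an inner-product space. Then $U$ induces a strongly continuous unitary representation on the completion $H$ of $\Gamma V$, and $j$ is an equivariant map $V\to\wt{H^\infty}$.
\end{proposition}

\begin{proof}
The action $G\times H^\infty\to H^\infty$ is smooth \cite[Theorem 4.4]{Neeb}. Apply proposition \ref{prop:FRECHET} in charts of $G$. The resulting morphisms glue to an isometric action, since all the required identities hold on local representatives.

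Conversely, the given elements of $G$ act on $\Gamma V$, and so define a unitary representation $\pi$ on $H$. For $x\in V(X)$, represent $jU(\cdot,x)\in\wt H(G\times X)$ by a smooth map $f(g,s)$. For finite $\mu$ and given $g$ we have
\[
\pi(g)x_\mu=(U(g,x))_\mu=\mu(f(g,\cdot)).
\]
The right side is smooth in $g$, and each of its derivatives at the identity is continuous in $\mu$. Taking $X$ to be a point gives $\Gamma V\subseteq H^\infty$, so $\pi$ is strongly continuous. For general $X$, the map $\mu\mapsto x_\mu$ extends continuously into $H^\infty$, so $j$ factors through $\wt{H^\infty}$.

The maps $jU(g,x)$ and $\pi(g)jx$ agree at stage $G$ when $x$ is given. They agree in general by proposition \ref{prop:GIVEN} and (\ref{eq:DENSE}).
\end{proof}

The finite-dimensional evolution theorem used in \cite[\S3.4]{Fearns} also extends to every Hilbert object.

\begin{proposition}
On a Hilbert object it is valid that, for every curve $h(t)$ of hermitian operators, there is a unique curve $U(t)$ of unitary operators with $U(0)=1$ and $iU'=hU$.
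\end{proposition}

\begin{proof}
By theorem \ref{th:HILBERT}, such a curve at stage $X$ is represented by a smooth map $f(s,t)$ into $B(H,H)$. We may replace $f$ by $\frac12(f+f^*)$. The linear equation $i\partial_tU=fU$, $U(s,0)=1$, in this Banach algebra has a unitary solution that is smooth in $(s,t)$. If $U_1$ is another solution at stage $X$, then $(U^*U_1)'=0$. Since $\wt{B(H,H)}$ has integrals, $U_1=U$.
\end{proof}

\subsection{The Helium Atom}

On the antisymmetric tensor square of $L^2(\SetsR^3,\SetsC^2)$, consider
\[
T=T_0-\alpha\,\boldsymbol S_1\cdot\boldsymbol S_2,\qquad
T_0=-\tfrac12\Delta_1-\tfrac12\Delta_2-\frac2{|r_1|}-\frac2{|r_2|}+\frac1{|r_1-r_2|},
\]
with $\alpha>0$. The spin term is that of \cite{Fearns}, while $T_0$ replaces the constant energies used there. Kato proved that $T_0$ is self-adjoint on the domain of the Laplacian \cite{Kato}. The spin term is bounded, so $T$ is self-adjoint too. By theorem \ref{th:MAIN}(i), it is realised in $\F$ and in the Cahiers topos. The singular potentials cause no difficulty, since the construction asks only that states depend smoothly on parameters.

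By the virial theorem, $T_0$ has no positive eigenvalues \cite{Weidmann}. It commutes with $\boldsymbol S_1\cdot\boldsymbol S_2$, whose eigenvalues are $\frac14$ and $-\frac34$. So every eigenvalue of $T$ is at most $\frac34\alpha$. Since $T$ is unbounded above, it has no basis of eigenvectors. By theorem \ref{th:MAIN}(ii), no quantum system in $\G$ realises it. The same two conclusions hold for the free particle.

\subsection{Measurements and Probability}\label{sec:prob}

Let the site be closed, and let $\psi$ be a unit vector of a quantum system at stage $X$. A projection $P$ on $H$ determines the smooth real $\ip{j\psi}{Pj\psi}$. If orthogonal projections $P_k$ sum strongly to the identity, these numbers sum to $1$ in $A_X$, by the argument of theorem \ref{th:LTWO}(i). For a given initial state and a given time they are the classical probabilities, by proposition \ref{prop:SELFADJOINT}. The agreement found in \cite{Fearns} thus persists in infinite dimensions.

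There might still be room for infinitesimal corrections to this rule, visible only at other stages. The next theorem shows that any non-contextual rule has the usual quadratic form at every stage. Let $S\subseteq\wt H$ be the object of unit vectors. Call $p:S\to\R$ \emph{non-contextual} if
\[
\sum_{a=1}^3p\Big(\sum_{b=1}^3u_{ab}x_b\Big)=\sum_{a=1}^3p(x_a)
\]
for every orthonormal triple $x_1,x_2,x_3$ and every unitary matrix $u$. We use Gleason's theorem in this form \cite{Gleason}: a non-negative function on the unit sphere of $\SetsC^3$ with the same sum over every orthonormal basis is the restriction of a hermitian quadratic form.

\begin{theorem}\label{th:GLEASON}
Let $\dim H\geq3$. It is valid that for every non-contextual $p\in\R^S$ there is a unique hermitian operator $\rho$ on $\wt H$ such that $p(x)=\ip{x}{\rho x}$ for all $x\in S$.
\end{theorem}

\begin{proof}
Take $p$ at stage $X$. A smooth map $c$ from an open set $U\subseteq\SetsR^m$ into the unit sphere of $H$ gives $p(c)\in A_{X\times U}$. So, as in theorem \ref{th:HILBERT}, the map $u\mapsto p(c(u))$ is continuous into $A_X$. Define $Q:H\to A_X$ by $Q(0)=0$ and $Q(h)=\norm h^2p(h/\norm h)$.

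For $\mu=\bar\mu\in A_X'$, the real function $\mu\circ p$ is continuous on the sphere of each three-dimensional subspace. It becomes non-negative there after adding a constant. By Gleason's theorem, $\mu\circ Q$ is a hermitian quadratic form on each such subspace. These $\mu$ separate $A_X$, and each identity defining a hermitian form involves at most three vectors. Hence
\[
\beta(v,h)=\tfrac14\sum_{\zeta^4=1}\bar\zeta\,Q(v+\zeta h)
\]
is a hermitian sesquilinear map with $\beta(h,h)=Q(h)$.

Let $v\neq0$, and let $c$ be a smooth curve with $c(0)=0$. The vectors $v+\zeta c(t)$ can be smoothly normalised near $t=0$, so $\beta(v,c(t))$ is continuous there. By proposition \ref{prop:CONT} and hermitian symmetry, $\beta(v,h)=\ip{v}{\rho h}$ for a unique operator $\rho$ at stage $X$, and $\rho$ is hermitian.

It remains to check the formula on $x\in S(Y)$, for any $Y\to X$. Represent $x$ by a smooth map $f$. The open set $U=\{f\neq0\}$ contains all points of $Y$. Since $\ip{x}{x}=1$, the vector $x$ is the restriction of $c=f/\norm f\in S(U)$. The element $p(c)-\ip{c}{\rho c}$ of $A_{X\times U}$ vanishes on every $X\times\{u\}$, and so is zero by (B2). Restricting along $Y\to X\times U$ gives $p(x)=\ip{x}{\rho x}$. Uniqueness of $\rho$ follows by polarisation.
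\end{proof}

\section{Discussion}

\subsection{Two Kinds of State-Space}

By theorem \ref{th:HILBERT}, every given operator on a Hilbert object is bounded. A non-zero Hilbert object therefore carries no given pair with $[\hat q,\hat p]=i$, since bounded operators cannot satisfy this relation \cite{Wielandt}. Position, momentum and most Hamiltonians live on the smaller objects $\wt{H^\infty}$, as in proposition \ref{prop:GROUPS} applied to the Heisenberg group. The Riesz theorem and arbitrary projections live on $\wt H$. The distinction between a Hilbert space and the domain of a Hamiltonian thus reappears as a distinction between two objects, each of whose operators is everywhere defined.

\subsection{Flat Infinitesimals}

The obstruction in $\G$ does not come from $\D$ or the other Weil loci, which belong to every smooth site. It comes from non-zero numbers that vanish at every Weil point. For example, let $g(s)=\exp(-1/s^2)$, with $g(0)=0$. By (B1), the sentence
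\[
(\forall s\in\R)\big(g(s)^2=0\Rightarrow g(s)=0\big)
\]
is valid in $\F$. It fails in $\G$ at the locus of the ideal $(g^2)$. Proposition \ref{prop:SERIES} exhibits such a number as an infinite sum of zeroes, and theorem \ref{th:CURVES} shows that an infinite-dimensional motion would turn that sum into an inner-product.

The negative half of theorem \ref{th:MAIN} uses both the countable family of coordinates and the existence of integrals. It says nothing against models in $\G$ that give up one of these. Nor have we treated the toposes with invertible infinitesimals of \cite{Models}. Finally, theorem \ref{th:HILBERT} classifies Hilbert objects of the topos itself, and not families of them over a base.

\section{Conclusions}

We have found the exact condition under which a smooth site carries a quantum system whose Hamiltonian has no eigenbasis: its ideals must be closed. The same condition gives every self-adjoint Hamiltonian on a separable Hilbert space. The site of $\F$ is the largest that satisfies it, so infinite-dimensional physics distinguishes $\F$ from $\G$ although the spin model of \cite{Fearns} does not.

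Fearns anticipated that a failure of square-summability would change either the probabilities or the allowed states. In a closed topos it changes the states, and only in the way they may vary. Every given vector of $\ell^2$ is allowed, a family is allowed exactly when it is represented by a smooth map into $\ell^2$, and probabilities keep their usual form.

\appendix

\section{Smooth Sites}\label{app:sites}

The background in this appendix is from \cite{Models}. An ideal $I\subseteq C^\infty(\SetsR^n)$ is \emph{germ-determined} if it contains every function that locally agrees with members of $I$. Closed ideals and finitely generated ideals are germ-determined.

The category $\mathbb G$ consists of the formal duals $\ell(C^\infty(\SetsR^n)/I)$ of the $C^\infty$-rings with $I$ germ-determined. The loci with $I$ closed form the full subcategory $\mathbb F$. The \emph{points} of a locus are the common zeroes of $I$. The product of loci with ideals $I$ and $J$ is defined by the smallest germ-determined ideal containing both in the case of $\mathbb G$, and by the smallest closed one in the case of $\mathbb F$. An open set $U\subseteq\SetsR^n$ determines an \emph{open sublocus}, whose ring is $C^\infty(U)$ modulo the functions locally in $I$. A family of open subloci \emph{covers} if it contains all the points. A \emph{Weil algebra} is a finite-dimensional commutative local $\SetsR$-algebra with residue field $\SetsR$.

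\begin{definition}
A \emph{smooth site} is a full subcategory of $\mathbb G$ or of $\mathbb F$ that contains the manifolds and the loci of Weil algebras, and is closed under open subloci and under the finite products of that category. It carries the open cover topology.
\end{definition}

The sites $\mathbb F$ and $\mathbb G$ give $\F$ and $\G$. Products of manifolds with Weil loci give the Cahiers topos. The loci of finitely generated ideals form another non-closed smooth site. On any closed smooth site the products are those of $\mathbb F$.

Representable presheaves are sheaves, and $\R$ is represented by $\SetsR$. The object $\C^{\SetsN}$ is the countable product of copies of $\C$. Every non-empty locus has a point, and $a\in\R(X)$ is positive exactly when it is positive at every point. The Kock-Lawvere and integration axioms for $\R$ hold in $\F$ and $\G$, with derivatives and integrals computed on smooth representatives. They are statements about the rings of $X\times\ell W$ and $X\times\SetsR$, so they hold on every smooth site.

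\section{Some Facts about Closed Ideals}\label{app:closed}

Let $X=\ell(C^\infty(\SetsR^n)/I)$ belong to a closed site. Then $A_X$ is a nuclear Fr\'echet space, and hence reflexive. Its dual $A_X'$ consists of the compactly supported distributions annihilating $I$. We give it the topology of uniform convergence on bounded sets, and put $\bar\mu(a)=\overline{\mu(\bar a)}$.

A \emph{Weil point} of $X$ is a morphism $w:\ell W\to X$ with $W$ a Weil algebra. A functional is \emph{finite} if it is a finite sum $\sum_r\theta_r\circ w_r^*$, where the $w_r:\ell W_r\to X$ are Weil points and each $\theta_r$ is a linear functional on $A_{\ell W_r}$. Finite functionals involve finitely many derivatives at finitely many points, so they are continuous.

\medskip\noindent
\textbf{(B1)} \emph{An element of $A_X$ that vanishes at every Weil point is zero. The finite functionals are dense in $A_X'$.}

Whitney's spectral theorem \cite{Whitney,Malgrange} states that $\overline I=\bigcap_{p,r}(I+\mathfrak m_p^r)$, where $\mathfrak m_p$ is the ideal of functions vanishing at $p$. Each quotient by $I+\mathfrak m_p^r$ is zero or a Weil algebra, which gives the first claim. The second follows from reflexivity and the Hahn-Banach theorem.

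\medskip\noindent
\textbf{(B2)} \emph{Let $U\subseteq\SetsR^m$ be open. If a smooth function $k$ on $\SetsR^n\times U$ has $k(\cdot,u)\in I$ for every $u\in U$, then $k=0$ in $A_{X\times U}$.}

Since $I$ is closed, all derivatives $\partial_u^\gamma k(\cdot,u)$ lie in $I$. At a Weil point of $X\times U$, the function $k$ agrees with a Taylor polynomial in $u$ whose coefficients are multiples of these derivatives. So $k$ vanishes there, and (B1) applies.

\medskip\noindent
\textbf{(B3)} \emph{Let $E$ be a complex Fr\'echet space. The continuous linear maps $A_X'\to E$ are exactly the maps $\mu\mapsto\mu(f)$ with $f\in C^\infty(\SetsR^n,E)$.}

Here $\mu(f)$ is the vector with $\lambda(\mu(f))=\mu(\lambda\circ f)$ for all continuous complex-linear $\lambda$. The statement combines three theorems on completed projective tensor products \cite[Chapters 43, 44 and 50]{Treves}. First, $C^\infty(\SetsR^n,E)=C^\infty(\SetsR^n,\SetsC)\hat\otimes E$. Second, tensoring with $E$ preserves surjections of Fr\'echet spaces. Third, for a nuclear Fr\'echet space $A$, the product $A\hat\otimes E$ is the space of continuous linear maps $A'\to E$.

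\medskip\noindent
\textbf{(B4)} \emph{For $\mu,\nu\in A_X'$, the product $\bar\mu\otimes\nu$ belongs to $A_{X\times X}'$. For each $K\in A_{X\times X}$ there is a continuous seminorm $q$ on $A_X'$ with $|(\bar\mu\otimes\nu)(K)|\leq q(\mu)q(\nu)$.}

The distribution $\bar\mu\otimes\nu$ annihilates the ideals generated by $I$ in either variable, and so annihilates the closure of their sum. By Grothendieck's description of the projective tensor product of Fr\'echet spaces \cite[Chapter 45]{Treves}, a representative of $K$ has the form $\sum_ic_i\,\bar a_i\otimes b_i$, with $\sum|c_i|\leq1$ and $a_i,b_i\to0$ in $C^\infty(\SetsR^n,\SetsC)$. Take $q(\mu)=\sup_i\max(|\mu(a_i)|,|\mu(b_i)|)$.

\end{document}
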